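\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Equilibrium with Imperfectly Discerning Consumers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antler and Spiegler (2024) show that a competitive market with hidden charges and coarse consumers has a unique interior equilibrium, characterized by a Bellman equation. We prove their theorem in a few lines, without invoking a fixed-point theorem. The proof rests on one identity: The product's true net value is the midpoint between its market price and its rational-expectations price. Existence, interiority and the bounds on hidden charges all follow because averaging does not leave an interval. The equilibrium can also be constructed exactly, by a descending auction with at most as many rounds as there are states.
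\end{abstract}

\section{Introduction}

Since Akerlof (1970), economists have understood that a price helps determine the value of the good it buys, because it selects the sellers who enter. Equilibrium is therefore circular: Prices determine values, and values determine prices. When buyers know the state of the market, the circle can be closed one state at a time. When they lump states together, each price depends on the others.

Antler and Spiegler (2024, henceforth AS) study a market of the second kind. Firms collect a headline price and a hidden add-on, and consumers forecast the add-on using different subsets of the state variables. The main theorem of AS, their Proposition 2, says that a restriction on the primitives guarantees a unique interior equilibrium, whose expected add-ons solve a Bellman equation and obey explicit bounds.

The original proof works with add-ons. It obtains a candidate from the contraction mapping theorem, and bounds the candidate by two extremal estimates. It then feeds the bounds back into the Bellman equation in two arguments by contradiction, which exclude the two kinds of corner outcome. Verifying that the candidate is interior takes up most of the proof.

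We work with prices, and compare them to their rational-expectations levels. Whatever the market price, the product's true net value lies halfway between that price and the rational-expectations price. A consumer's willingness to pay is an average of such midpoints. Hence, if all prices lie in the interval spanned by the rational-expectations prices, so does every willingness to pay. The hypothesis of AS turns out to say precisely that every price in this interval is interior in every state. An equilibrium constructed inside the interval thus needs no further verification.

The complete proof appears at the beginning of Section 3. We then show that its only limiting step can be replaced with a finite auction, and that it also covers the causal-model extension in AS.

\section{The Model}

We restate the model of AS, and derive everything that we use from its primitives.\bigskip

\noindent \textit{Supply}

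\noindent A state $\theta=(\theta_1,\dots,\theta_n)$ is drawn from a finite set $\Theta$ according to a full-support distribution $\mu$. The potential add-on is a one-to-one function $S:\Theta\to\mathbb{R}_{++}$, with extreme values $S^{\min}$ and $S^{\max}$. A unit mass of firms observe the state. Their types $\pi$ are uniform on $[0,1]$. A firm that sells at the price $\phi$ pays a cost $c$ and collects, in addition to $\phi$, the hidden add-on $q=\pi S(\theta)$. It enters when $\phi+q\geq c$.

A price function $h:\Theta\to\mathbb{R}$ is \textit{interior} if the entry cutoff $(c-h(\theta))/S(\theta)$ always lies in $(0,1)$, that is,
\begin{equation}
c-S(\theta)<h(\theta)<c\qquad\text{for every }\theta. \label{interior}
\end{equation}
In this case, supply is one minus the cutoff. The add-ons of active firms are uniform on $[c-h(\theta),S(\theta)]$, with mean
\begin{equation}
\bar q(\theta)=\tfrac12\,[S(\theta)+c-h(\theta)]. \label{addon}
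\end{equation}
We use (\ref{addon}) to define $\bar q$ for arbitrary $h$. Each of the two functions determines the other.\bigskip

\noindent \textit{Demand}

\noindent Consumers' valuations $v$ are continuously distributed on $[v^*-\varepsilon,v^*+\varepsilon]$, where $\Delta=v^*-c>0$. Each consumer has a cognitive type $M\subseteq\{1,\dots,n\}$, which lists the state variables he attends to. The set of types $\mathcal M$ is non-empty, and each type has mass greater than one. Let $p$ be the joint distribution of $(\theta,\phi,q)$ generated by $\mu$, $h$ and firms' entry. On seeing $\phi$, type $M$ believes that the add-on is distributed according to
\[
p_M(q\mid\phi)=\sum_{\theta_M}p(\theta_M\mid\phi)\,p(q\mid\theta_M).
\]
He buys when $v$ is at least the sum of $\phi$ and the mean of this belief.\bigskip

\noindent \textit{Equilibrium}

\noindent A \textit{competitive equilibrium} is a price function that clears the market in each state, given the beliefs it generates.

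\subsection{Revelation and the Homogeneous Limit}

For a function $f$ on $\Theta$, write
\[
E[f\mid\theta_M]=\sum_{\theta'}\mu(\theta'\mid\theta'_M=\theta_M)\,f(\theta').
\]
The theorem of AS concerns the limit $\varepsilon\to0$. The following observation, which includes their revelation result, explains how equilibrium is defined in that limit.

\begin{proposition}\label{reveal}
Let $\varepsilon>0$. Every interior competitive equilibrium $h$ is one-to-one, and $h(\theta)$ is within $\varepsilon$ of $\max_{M\in\mathcal M}E[v^*-\bar q\mid\theta_M]$ for every $\theta$.
\end{proposition}

\begin{proof}
Demand depends on the state only through the price. Two states with the same price $\phi$ therefore have the same supply, so $(c-\phi)/S(\theta)=(c-\phi)/S(\theta')$. Since $\phi<c$ and $S$ is one-to-one, $\theta=\theta'$. Type $M$'s add-on forecast is thus $E[\bar q\mid\theta_M]$. At a price more than $\varepsilon$ below the stated maximum, an entire type would buy and demand would exceed one. At a price more than $\varepsilon$ above it, nobody would buy, although supply is positive.
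\end{proof}\bigskip

Setting $\varepsilon$ to zero gives the equilibrium condition that AS adopt at the start of their Section 3, and for which they prove their theorem.

\begin{definition}\label{limit}
An interior equilibrium of the limit market is a price function $h$ that satisfies (\ref{interior}) and
\begin{equation}
h(\theta)=\max_{M\in\mathcal M}E[v^*-\bar q\mid\theta_M]\qquad\text{for every }\theta. \label{demand}
\end{equation}
\end{definition}

At such prices, the most optimistic consumers are indifferent and numerous enough to absorb the supply, while no consumer strictly wants to buy. Unless we specify $\varepsilon>0$, ``interior equilibrium'' refers to this definition.

\subsection{Rational-Expectations Prices}

If the only type is the rational one, $M=\{1,\dots,n\}$, then (\ref{demand}) reads $h=v^*-\bar q$. By (\ref{addon}), its solution is
\[
r(\theta)=v^*+\Delta-S(\theta).
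\]
The smallest interval that contains these prices is
\[
J=[\,v^*+\Delta-S^{\max},\ v^*+\Delta-S^{\min}\,].
\]

\section{Analysis}

We can now state and prove the theorem.

\begin{proposition}[Antler and Spiegler]\label{main}
Assume
\begin{equation}
S^{\max}-S^{\min}<2\Delta<S^{\min}. \label{condition}
\end{equation}
Then there is exactly one interior equilibrium. Its expected add-on function is the unique solution of
\begin{equation}
\bar q(\theta)=\frac12\Big[S(\theta)-\Delta+\min_{M\in\mathcal M}E[\bar q\mid\theta_M]\Big], \label{bellman}
\end{equation}
and it satisfies $S^{\min}-\Delta\leq\bar q(\theta)\leq S^{\max}-\Delta$ in every state.
\end{proposition}

\begin{proof}
Substituting $h=S+c-2\bar q$ shows that (\ref{demand}) is equivalent to (\ref{bellman}). Equation (\ref{addon}) also gives the \textit{midpoint identity}
\begin{equation}
v^*-\bar q=\tfrac12(r+h). \label{midpoint}
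\end{equation}
Thus (\ref{demand}) says that $h=Th$, where
\[
(Th)(\theta)=\max_{M\in\mathcal M}E\big[\tfrac12(r+h)\mid\theta_M\big].
\]

\textit{Existence.} Midpoints, averages and maxima of points in $J$ lie in $J$, so $T$ maps $J^\Theta$ into itself. It is also continuous and order-preserving. Starting from the constant function $\max J$, its iterates therefore decrease to a limit $h\in J^\Theta$ with $h=Th$.

\textit{Uniqueness.} If $g=Tg$ and $d=\max|g-h|$, then $d=\max|Tg-Th|\leq d/2$, because each average in $T$ changes by at most $d/2$. Hence $g=h$.

\textit{Interiority and bounds.} Since $v^*+\Delta=c+2\Delta$, condition (\ref{condition}) says exactly that $J\subset(c-S^{\min},c)$. So $h$ satisfies (\ref{interior}). By (\ref{midpoint}), $v^*-\bar q$ also takes values in $J$, which is the asserted pair of bounds.
\end{proof}\bigskip

The proof gives condition (\ref{condition}) a meaning: The rational-expectations price of any state would be interior in every state. Coarse consumers mix the values of different states, and this condition makes any such mixture harmless. It is used only in the last step. The equation $h=Th$ always has a unique solution, and this solution lies in $J^\Theta$.

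\subsection{A Finite Construction}

The proof of Proposition \ref{main} is complete, but it passes to a limit once. A descending auction makes even this unnecessary.

Call a set $\{\theta'\in\Theta:\theta'_M=\theta_M\}$, with $M\in\mathcal M$ and $\theta\in\Theta$, a \textit{cell}. Given current prices $h$, the \textit{bid} of a cell is the conditional $\mu$-average of $\frac12(r+h)$ over it. Then $(Th)(\theta)$ is the highest bid among the cells that contain $\theta$.

Let a running price $t$ fall from $\max J$. Every state carries the price $t$ until it is frozen. Whenever the bid of a cell equals $t$, all of its unfrozen states are frozen at $t$. Between freezes, each bid is affine in $t$ with slope at most $\frac12$. A round therefore consists of solving the equation ``bid $=t$'' for each cell that has an unfrozen state, and moving to the largest root.

\begin{proposition}\label{auction}
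The auction ends after at most $|\Theta|$ rounds, at a price function $h\in J^\Theta$ that satisfies $h=Th$.
\end{proposition}

\begin{proof}
While $t\in J$, all prices lie in $J$, and hence so do all bids. Each bid starts weakly below $t$ and moves continuously. It cannot pass above $t$ without meeting it, and it must meet it by the time $t=\min J$. Thus every state $\theta$ is frozen at a price in $J$ which, at that moment, is the highest bid among the cells containing $\theta$.

The cell that freezes $\theta$ is then entirely frozen, so its bid never changes again. The other bids can only fall. Hence $h(\theta)=(Th)(\theta)$ still holds at the end. Finally, each round freezes at least one state.
\end{proof}

\subsection{An Example with Two State Variables}

AS solve the following example by guessing which type buys in each state. The auction requires no guess. Let $\mu$ be uniform on $\Theta=\{00,01,10\}$, let $\mathcal M$ contain all subsets of $\{1,2\}$, and assume (\ref{condition}). Write $S(01)=S(00)+a$ and $S(10)=S(00)+b$, where $0<a<b$. Measure prices as discounts below $r(00)$, and let $x$ be the running discount.

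The cell $\{00\}$ freezes at $x=0$. The other cells meet the running price as follows:
\[
\begin{array}{l|ccccc}
\text{Cell} & \{01\} & \{10\} & \{00,01\} & \{00,10\} & \Theta\\ \hline
\text{Discount of its bid} & \frac{a+x}{2} & \frac{b+x}{2} & \frac{a+x}{4} & \frac{b+x}{4} & \frac{a+b+2x}{6}\\[2pt]
\text{Root} & a & b & \frac a3 & \frac b3 & \frac{a+b}{4}
\end{array}
\]
The smallest root is $a/3$, so state $01$ freezes at this discount. The equation for the cell $\Theta$ now becomes $x=(a+b+a/3+x)/6$. State $10$ therefore freezes at
\[
x=\min\Big\{\frac b3,\ \frac{4a+3b}{15}\Big\}.
\]
When $b\leq2a$, we recover the solution that AS obtain for $a\approx b$. When $b>2a$, the fully coarse type $\emptyset$ is the buyer in state $10$.

\subsection{Further Characterization Results}

The inclusion $h\in J^\Theta$ is the pair of price bounds in Proposition 5 of AS, which they state for markets that contain a rational type. It holds for every $\mathcal M$. When a rational type is present, one half of (\ref{condition}) can be dropped, and the other half is necessary.

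\begin{proposition}\label{rational}
If $\{1,\dots,n\}\in\mathcal M$, an interior equilibrium exists if and only if $2\Delta<S^{\min}$.
\end{proposition}

The uniqueness step also measures the accuracy of the homogeneous limit.

\begin{proposition}\label{rate}
Let $h=Th$, and let $h_\varepsilon$ be any interior competitive equilibrium for $\varepsilon>0$. Then $|h_\varepsilon(\theta)-h(\theta)|\leq2\varepsilon$ in every state.
\end{proposition}

Both results are proved in the Appendix.

\section{Beliefs Based on Causal Models}

In their Section 5, AS represent consumers who hold subjective causal models by transition matrices. Take any finite, non-empty family $(\beta_G)_{G\in\mathcal G}$ of stochastic matrices on $\Theta$, and suppose that type $G$'s add-on forecast in state $\theta$ is
\[
\sum_{\theta'}\beta_G(\theta'\mid\theta)\,\bar q(\theta').
\]
The proof of Proposition \ref{main} used only one property of $E[\,\cdot\mid\theta_M]$: It is a weighted average, with weights that do not depend on $h$. The statement and proof therefore hold word for word when the rows of the matrices $\beta_G$ replace these conditional expectations. The auction is more special, because it requires all the states in a cell to share that cell's bid.

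\section{Related Literature}

The model, the theorem and the revelation argument in Proposition \ref{reveal} are due to AS. Theirs is the only earlier proof of the theorem that we know.\footnote{Our numbering and comparisons refer to the arXiv version. Drafts dated December 2024 and April 2025 also state the characterization; we have not compared our proof with their appendices.} They also compute the rational-expectations prices, and note that their bounds are rational-expectations add-on levels. What we add is the midpoint identity, the reading of (\ref{condition}) as an inclusion of intervals, and the auction.

The equation $h=Th$ has the form of a speculative asset-pricing equation with dividend $r$ and discount factor $\frac12$, in which the most optimistic trader sets the price. Such equations go back to Harrison and Kreps (1978). Eyster and Piccione (2013), whom AS identify as their closest precedent, study them with coarse traders. Monotone iteration is a standard way to solve equations of this kind. Our uniqueness step is the usual discounting estimate of dynamic programming (Blackwell (1965)), which also underlies the contraction argument in AS.

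The auction borrows from Dijkstra (1959) the idea of fixing values permanently, in sorted order. Vladimirsky (2008) discusses stochastic versions of that algorithm, and shows that they can fail when a state's value depends on other states with the same value. Such ties are typical here. We handle them by freezing the remaining states of a cell together and solving for their common price.

\section{Conclusion}

The equilibrium of Antler and Spiegler is obtained by repeatedly averaging prices with their rational-expectations levels. Once this is visible, interiority requires no separate analysis. We close with two comments.\bigskip

\noindent \textit{What is saved}

\noindent The two extremal estimates and the two arguments by contradiction in the original proof are all replaced with the fact that $T$ preserves $J^\Theta$. The same fact yields existence, so the contraction mapping theorem is not needed either. What survives from the original argument is the derivation of the Bellman equation and the one-line discounting estimate.\bigskip

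\noindent \textit{The meaning of the limit}

\noindent Limit prices need not be one-to-one. For example, they are constant when $\mathcal M=\{\emptyset\}$. As in AS, consumers' forecasts in Definition \ref{limit} are those inherited from the revealing equilibria with $\varepsilon>0$. Proposition \ref{rate} shows that such equilibria can only converge to the price function we constructed. Their existence for a given $\varepsilon>0$ is not part of the theorem of AS, and we do not claim it.

\section*{Appendix: Omitted Proofs}

\noindent {\large Proposition \ref{rational}}

\noindent Let $h\in J^\Theta$ be the unique solution of $h=Th$. An interior equilibrium exists if and only if this $h$ satisfies (\ref{interior}). The rational type's presence gives $h\geq\frac12(r+h)$, and so $h\geq r=c+2\Delta-S>c-S$. The left inequality in (\ref{interior}) therefore always holds. Since $r\leq h\leq\max J=\max r$, the highest price is $\max J=c+2\Delta-S^{\min}$. The right inequality in (\ref{interior}) thus holds in every state if and only if $2\Delta<S^{\min}$. $\blacksquare$\bigskip

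\noindent {\large Proposition \ref{rate}}

\noindent Proposition \ref{reveal} and (\ref{midpoint}) give $|h_\varepsilon-Th_\varepsilon|\leq\varepsilon$ in every state. Let $d=\max|h_\varepsilon-h|$. Then
\[
d\leq\max|h_\varepsilon-Th_\varepsilon|+\max|Th_\varepsilon-Th|\leq\varepsilon+d/2,
\]
so $d\leq2\varepsilon$. $\blacksquare$

\end{document}
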